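\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\OO}{\mathsf O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
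\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Critical points at infinity for the prescribed Ricci curvature functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the divergent sequences of invariant metrics on a compact homogeneous space whose Ricci curvatures converge to a multiple of a positive-definite tensor $T$. They correspond to chains of solutions along flags of subgroups, and for almost every $T$ there are none. We then prove Morse inequalities and a graph theorem for the prescribed Ricci curvature functional, with no assumption on the isotropy representation. Applications include solutions of arbitrarily large co-index and an exact existence criterion on generalized Wallach spaces.
\end{abstract}

\maketitle

Let $G/H$ be a compact homogeneous space and $T$ a $G$-invariant positive-definite symmetric $(0,2)$-tensor on it. We look for $G$-invariant metrics $g$ with
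$$\Ric(g)=\lambda T$$
for some constant $\lambda$. By Myers's theorem there are none unless $G/H$ has finite fundamental group, and this is our only standing assumption on $G/H$. Up to scaling, the solutions are the critical points of the scalar curvature $S$ on the set $\M_T=\M_T(G/H)$ of invariant metrics with $\tr_gT=1$, and then $\lambda=S(g)$; see~\cite{P16}.

Pulemotov and Ziller gave general conditions for $S_{|\M_T}$ to attain its supremum in~\cite{PZ21}. In~\cite{PZ24} they showed that a divergent sequence with $|\Ric(g_i)-\lambda T|_{g_i}\to0$ subconverges to a solution on the fiber $K/H$ of a homogeneous fibration, and that every solution on a fiber arises in this way. They deduced the existence of saddle points on generalized Wallach spaces and on flag manifolds with three or four isotropy summands. They also asked whether the graph theorem for homogeneous Einstein metrics~\cite{BWZ} has an analogue on general homogeneous spaces.

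The norm $|\cdot|_{g_i}$ degenerates along the base $G/K$, so the theorem of~\cite{PZ24} says nothing about the base. It does not tell which solutions on fibers cause a loss of solutions on $G/H$, or which ones change the topology of the superlevel sets of $S$. We settle both points and answer the question above.

Call a subalgebra $\fk$ with $\fh\subsetneq\fk\subset\fg$ \emph{perfect} if it is $\Ad_H$-invariant and $\fk=\fh+[\fk,\fk]$. It is the Lie algebra of a compact group $K\supset H$ with $K/H$ connected. The identity component $Z$ of the centralizer of $H$ acts on the perfect subalgebras with finitely many orbits. The pairs $p=(\fk,g_F)$, with $\fk$ in one orbit and $g_F\in\M_T(K/H)$, form a manifold, which we call a \emph{stratum}. The stratum of $\fg$ is $\M_T$. The others lie in the boundary of $\M_T$ once metrics are replaced by their inverses.

By a \emph{critical point} we mean a critical point of $p\mapsto S(g_F)$ on a stratum. It is \emph{at infinity} if $K\ne G$. Its \emph{level} is $S(g_F)$, and its \emph{co-index} $\ind p$ is the number of positive eigenvalues of the Hessian. There are only finitely many critical levels, whereas the levels of the sequences in~\cite{PZ24} can fill intervals.

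In Section~\ref{sec_normal} we attach to each critical point at infinity an invariant positive-definite tensor $T^p$ on $G/K$. If $\fk$ and $\fk^\perp$ are $T$-orthogonal, it is the $K$-average of $T_{|\fk^\perp}$. In general it also depends on $g_F$. A \emph{chain} is a sequence $(p_1,\dots,p_m)$ along a flag $H\subset K_1\subset\dots\subset K_m=G$, where $p_1$ is a critical point for $(G/H,T)$ with group $K_1$, $p_2$ is a critical point for $(G/K_1,T^{p_1})$ with group $K_2$, and so on. The chains of length one are the solutions. Our first result refines the classification in~\cite{PZ24}.

\begin{main}\label{A}
A point $p$ in the boundary of $\M_T$ is the limit of a sequence $(g_i)\subset\M_T$ with $\Ric(g_i)\to\lambda T$ if and only if it is the first term of a chain all of whose levels equal $\lambda$. For almost every $T$ there is no such point, so that every sequence in $\M_T$ with $\Ric(g_i)\to\lambda T$ has a convergent subsequence.
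\end{main}

Here the Ricci tensors converge in a fixed norm. A chain is \emph{descending} if its levels strictly decrease. Its co-index is the sum of the co-indices of its terms. Descending chains play the part of the critical points at infinity in the sense of Bahri~\cite{Ba}.

\begin{main}\label{B}
For almost every $T$, all critical points are non-degenerate, there are finitely many chains, and
$$\sum_{\text{descending chains}}t^{\,\text{co-index}}=1+(1+t)P(t),$$
where $P$ is a polynomial with non-negative integer coefficients.
\end{main}

Setting $t=-1$ expresses the signed number of solutions through data on spaces of smaller dimension. Theorem~\ref{local} gives the change in homology at each critical level.

The next result holds for every $T$. Let $Q$ be a bi-invariant metric on $G$. For a critical point at infinity $p=(\fk,g_F)$ of level $\lambda$, put
$$\beta_p=\sup_{\M_{T^p}(G/K)}S,\qquad \gamma_\fk=\frac{S(Q_{|G/K})}{\tr_QT_{|\fk^\perp}}.$$
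We call $p$ \emph{attracting} if $\lambda>\beta_p$ and \emph{repelling} if $\lambda<\gamma_\fk$. If $\fk$ and $\fk^\perp$ are $T$-orthogonal, $\beta_p$ is the invariant $\beta_\fk$ of~\cite{PZ21,PZ24}. If in addition $G/K$ is isotropy irreducible, then $\beta_p=\gamma_\fk$.

Let $\cN$ be a $Z$-invariant family of perfect subalgebras $\fk\neq\fg$ that contains every perfect subalgebra of each of its members. Its \emph{graph} has the $Z$-orbits in $\cN$ as vertices, two of them being joined if they have nested representatives.

\begin{main}\label{C}
Suppose that the critical points at infinity with $\fk\in\cN$ are attracting and all the others are repelling.
\begin{enumerate}
\item[(a)] If the graph of $\cN$ has at least two components, there is a solution of co-index $0$ or $1$.
\item[(b)] If $\cN$ is finite and its simplicial complex of flags is not contractible, there is a solution. If this complex has $\tilde H_{k-1}\ne0$, there is a solution with $\text{co-index}\le k\le\text{co-index}+\text{nullity}$.
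\end{enumerate}
\end{main}

These are the analogues of the theorems of B\"ohm, Wang and Ziller~\cite{BWZ} and of B\"ohm~\cite{Bo}. Both follow from Theorem~\ref{nerve}, which covers infinite families and corresponds to Graev's theorem~\cite{Gr,BK}. It also yields a mountain pass theorem on arbitrary spaces, Corollary~\ref{pass}. The hypotheses can be checked without finding any critical points; see~\eqref{check}.

Theorem~\ref{C} gives sufficient conditions only, and a critical point at infinity may be neither attracting nor repelling. Some condition on $T$ is needed, however, and on the following spaces ours is sharp. Here $\alpha_\fk$ is the supremum of $S$ on $\M_T(K/H)$.

\begin{main}\label{D}
Let $G/H$ be a generalized Wallach space with inequivalent summands and three intermediate subalgebras $\fk_i$, and suppose that $\beta_{\fk_i}\ne\alpha_{\fk_i}$ for all $i$. If $\beta_{\fk_i}<\alpha_{\fk_i}$ for exactly one $i$, there is no solution. Otherwise there is exactly one solution in $\M_T$.
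\end{main}

Existence in Theorem~\ref{D} is due to Pulemotov and Ziller~\cite{PZ21,PZ24}; see also~\cite{P20}. Non-existence was observed numerically for $SU(3)/\mathbb T^2$ in~\cite{PZ24}.

Section~\ref{sec_prelim} shows that $S$ is concave along Cheeger deformations. In Section~\ref{sec_normal} we use this to put $S$ in normal form near a critical point at infinity. Sections~\ref{sec_PS}, \ref{sec_Morse} and~\ref{sec_graph} prove Theorems~\ref{A}, \ref{B} and~\ref{C}. Section~\ref{sec_ex} contains Theorem~\ref{D} and other examples.

\section{Preliminaries}\label{sec_prelim}

The group $H$ need not be connected, and $G$ need not act effectively. Our assumption on the fundamental group says that $\fg$ is perfect. It passes to $G/K$ and $K/H$ for every perfect $\fk\ne\fg$. Homology has coefficients in a field, and $c,c'$ denote positive constants. We use standard facts on semi-algebraic sets from~\cite{BCR}.

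Let $\fm=\fh^\perp$. By means of $Q$ we regard $T$, $\Ric$ and the Killing form $B$ as symmetric $H$-equivariant endomorphisms of $\fm$. As in~\cite{PZ21}, we describe a metric $g$ by its inverse $A$. Then $\M_T=\{A>0\mid\tr AT=1\}$ has compact convex closure $\bar\M_T$. The \emph{normalization} of $A$ is $A/\tr AT$. The function $S$ is homogeneous of degree one in $A$, with $dS_A(v)=\tr(v\Ric)$, and $|h|_g=|A^{1/2}hA^{1/2}|$.

Let $(e_j)$ be a $Q$-orthonormal eigenbasis of $A$ with eigenvalues $y_j$, and let $c_{jkl}=Q([e_j,e_k],e_l)$. By~\cite{WZ},
\begin{equation}\label{scal}
S(A)=-\frac12\sum_jB(e_j,e_j)y_j-\frac14\sum_{j,k,l}c_{jkl}^2\frac{y_jy_k}{y_l}.
\end{equation}
Recall that $S(I)>0$ if $[\fg,\fg]\not\subset\fh$, and that $S\equiv0$ otherwise. The ray $A+\tau I$ is the Cheeger deformation~\cite{Ch} of $g$ by $G$.

\begin{lem}\label{concave}
The function $\tau\mapsto S(A+\tau I)-\tau S(I)$ is concave and non-decreasing for $\tau\ge0$.
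\end{lem}

\begin{proof}
By~\eqref{scal}, it differs by a constant from
$$-\frac14\sum_{j,k,l} c_{jkl}^2\frac{(y_j-y_l)(y_k-y_l)}{y_l+\tau}.$$
The numbers $c_{jkl}^2$ are totally symmetric. If $y_1\ge y_2\ge y_3$ and $0\le a_1\le a_2\le a_3$, the cyclic sum of $a_l(y_j-y_l)(y_k-y_l)$ equals
$$a_1(y_1-y_2)(y_1-y_3)+(y_2-y_3)\big(a_3(y_1-y_3)-a_2(y_1-y_2)\big)\ge0 .$$
This is Schur's inequality. Apply it with $a_l=(y_l+\tau)^{-2}$ and $a_l=(y_l+\tau)^{-3}$.
\end{proof}

Hence $\bar S(A)=\lim_{\tau\downarrow0}S(A+\tau I)$ exists in $[-\infty,\infty)$ for all $A\ge0$. It is upper semi-continuous, being an infimum of continuous functions. By~\eqref{scal}, $\bar S(A)=-\infty$ unless $\fk=\fh+\im A$ is a subalgebra. In that case $A$ is the inverse of a metric $g_F$ on $K/H$, and~\eqref{scal} gives
\begin{equation}\label{firstorder}
S(A+\tau I)=S(g_F)+\tau\big(\tr_Q\Ric(g_F)+S(Q_{|G/K})\big)+O(\tau^2).
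\end{equation}
So $\bar S(A)=S(g_F)$, in agreement with the estimates of~\cite{PZ21}. Put
$$\gamma=\gamma(G/H)=\frac{S(I)}{\tr T},\qquad \Ch_\tau A=(1-\tau)A+\tau\frac I{\tr T}.$$
The lemma yields
\begin{equation}\label{cheeger}
\tr\Ric(A)\ge S(I),\qquad \bar S(\Ch_\tau A)\ge(1-\tau)\bar S(A)+\tau\gamma .
\end{equation}
Thus every solution has $\lambda\ge\gamma>0$. Moreover, the sets
$$X_a=\{A\in\M_T\mid S(A)>a\},\qquad \bar X_a=\{A\in\bar\M_T\mid \bar S(A)\ge a\}$$
are star-shaped for $a<\gamma$ and $a\le\gamma$, respectively. The set $\bar X_a$ is compact and semi-algebraic.

The semisimple subalgebras of $\fg$ form finitely many conjugacy classes. In each class the $\Ad_H$-invariant ones form a compact submanifold, whose tangent spaces are spanned by the action of the Lie algebra $\fz=\fg^H$ of $Z$. This shows that the perfect subalgebras form finitely many $Z$-orbits. The strata are semi-algebraic submanifolds of $\bar\M_T$ on which $\bar S$ is smooth, so there are finitely many critical levels.

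Define $\delta(A)\in\fz$ by $Q(\delta(A),Y)=\tr([\ad_Y,A]T)$ for $Y\in\fz$. Since $Z$ preserves $\bar S$, a point $p=(\fk,g_F)$ is critical of level $\lambda$ if and only if
$$\Ric(g_F)=\lambda T_{|K/H}\qquad\text{and}\qquad\delta(p)=0 .$$
Here $\lambda\ge\gamma(K/H)>0$ by~\eqref{cheeger}.

We will also vary the bracket instead of the metric, as in~\cite{LW}. A \emph{frame} is an invertible $H$-equivariant map $\phi\colon\fm\to\fm$. It defines the metric $A=\phi\phi^t$ and the vector
$$w(\phi)=\big(\phi,\ \phi^{-1}[\phi\,\cdot,\phi\,\cdot]_\fm\big)\in\cW=\operatorname{End}(\fm)^H\oplus(\Lambda^2\fm^*\otimes\fm)^H .$$
The group $\OO$ of orthogonal frames acts orthogonally on $\cW$, with $w(\phi o)=w(\phi)\cdot o$, and $-I$ acts as $-1$. For fixed $\lambda>0$, the function
$$f(A)=S(A)-\lambda\tr AT$$
is the value at $w(\phi)$ of the $\OO$-invariant quadratic form
$$f(\phi,\nu)=-\tfrac12\tr(\phi^tB\phi)-\tfrac14|\nu|^2-\lambda\tr(\phi^tT\phi).$$
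In particular,
\begin{equation}\label{coercive}
f(A)\le c\tr A-\tfrac14|w(\phi)|^2 .
\end{equation}
For $Y\in\fz$ and $\theta\in\operatorname{End}(\fm)^H$,
\begin{equation}\label{speed}
\dot\phi=\phi\theta+\ad_Y\phi\qquad\text{implies}\qquad|\dot w|\le c(|\theta|+|Y|)|w| .
\end{equation}
The size of $df$ on these variations is measured by
$$\sigma_\lambda(A)=\big(|\Ric-\lambda T|_g^2+\lambda^2|\delta(A)|^2\big)^{1/2}.$$
Apart from the condition on $\delta$, the next lemma is contained in~\cite[Theorem~A]{PZ24}. We include a short proof.

\begin{lem}\label{PS}
Let $\lambda>0$ and $\sigma_\lambda(A_i)\to0$, where $A_i\in\M_T$. Then $S(A_i)\to\lambda$, and every limit point of $(A_i)$ is a critical point of level $\lambda$. The same holds for the normalizations of $A_i=\phi_i\phi_i^t$ if instead of $A_i\in\M_T$ we assume $|w(\phi_i)|=1$.
\end{lem}

\begin{proof}
We have $f(A_i)=\tr(A_i(\Ric-\lambda T))\to0$. This gives the first claim, and with~\eqref{coercive} it reduces the last claim to the others.

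We may assume that the eigenbases converge, that $y_1\ge y_2\ge\cdots$, and that $y_j\to0$ exactly for $j>m$. Put $E_j=\sqrt{y_j}\,e_j$ and $\mu_{jk}^l=c_{jkl}\sqrt{y_jy_k/y_l}$. By~\cite[7.38]{Be},
\begin{equation}\label{ricci}
\Ric(E_j,E_k)=-\frac12B(E_j,E_k)-\frac12\sum_{l,r}\mu_{jl}^r\mu_{kl}^r+\frac14\sum_{l,r}\mu_{lr}^j\mu_{lr}^k .
\end{equation}
Let $\omega_j=0$ for $j\le m$ and $\omega_j=3^j$ for $j>m$. Since $\sum\omega_j\Ric(E_j,E_j)\to0$,
$$\sum_{j,k,l}(\omega_l-\omega_j-\omega_k)(\mu_{jk}^l)^2\to0 .$$
Consider a triple $j<k<l$ with $l>m$. Then $\mu_{kl}^j\to0$. Unless $j\le m<k$, also $\mu_{jl}^k\to0$, and up to $o(1)$ the triple contributes a positive multiple of $(\mu_{jk}^l)^2$. If $j\le m<k$, it contributes, up to $o(1)$, a positive multiple of
$$(\mu_{jk}^l)^2-(\mu_{jl}^k)^2\ge(\mu_{jk}^l+\mu_{jl}^k)^2 .$$
So all $\mu_{jk}^l$ with an index above $m$ tend to zero, except those with $l$ and exactly one of $j,k$ above $m$. For $j\le m<k,l$ we have $\mu_{jk}^l+\mu_{jl}^k\to0$, and both terms are bounded because their product is.

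It follows that the limit $A$ of $A_i$ defines a subalgebra $\fk$ and a metric $g_F$. For $j,k\le m$, the terms in~\eqref{ricci} with $l,r>m$ converge to $\frac12\tr(\ad_{E_j}\ad_{E_k})_{|\fk^\perp}$, which turns $B$ into the Killing form of $\fk$. Hence $\Ric(g_F)=\lambda T_{|K/H}$. By Myers's theorem $\fk$ is perfect, and $\delta(A)=0$ by continuity.
\end{proof}

\section{The functional near a critical point at infinity}\label{sec_normal}

Fix a critical point at infinity $p=(\fk,g_F)$ of level $\lambda$ on a stratum $\Sigma$. Write $\ff=\fk\cap\fm$ and $\fb=\fk^\perp$. Let
$$\cL=\{L\in\operatorname{Hom}(\fb,\ff)^H\mid\tr(L\ad_{X|\ff})=0\text{ for all }X\in\fb\}.$$
For $L\in\cL$ and $X\in\fb$, define a trace-free endomorphism of $\ff$ by
$$M_{L,X}U=[LX,U]_\ff-L[X,U],$$
and put
$$\mathcal Q_L(X)=T(X+LX,X+LX)+\lambda^{-1}|\sym M_{L,X}|^2,$$
where the symmetric part and the norm refer to $g_F$. The function $L\mapsto\tr_Q\mathcal Q_L$ is quadratic and strictly convex on $\cL$. Let $L^*$ be its minimum point. We define $T^p$ to be the $\Ad_K$-average of $\mathcal Q_{L^*}$.

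If $T(\ff,\fb)=0$, then $L^*=0$. In any case $T^p$ dominates the average of the positive-definite form $X\mapsto\min_{U\in\ff}T(X+U,X+U)$. Let $\beta^*_\fk$ be the supremum of the normalized scalar curvature on $G/K$ for this form. Then $\beta_p\le\beta_\fk^*$. Since $\gamma(K/H)\le\lambda\le\alpha_\fk$, we obtain
\begin{equation}\label{check}
\beta_\fk^*<\gamma(K/H)\ \Rightarrow\ p\text{ is attracting},\qquad
\alpha_\fk<\gamma_\fk\ \Rightarrow\ p\text{ is repelling}.
\end{equation}

Objects belonging to $(G/K,T^p)$ and the same $\lambda$ carry the subscript $\fb$. Frames on $G/K$ are denoted by $\psi$, and $C=\psi\psi^t$. Let $\mathcal P$ be the space of symmetric $H$-equivariant endomorphisms of $\fb$ with vanishing $K$-average. We consider points
$$u=(z,\eta,\zeta,w)\in\Sigma\times\mathcal P\times\cL\times\cW_\fb$$
and write $\rho^2=|\eta|^2+|\zeta|^2+|w|^2$ and $|u|^2=|z-p|^2+\rho^2$. The space $\cL$ is stable under right multiplication by $K$-equivariant maps. So $\OO_\fb\subset\OO$ acts by $u\cdot o=(z,o^{-1}\eta o,\zeta o,w\cdot o)$.

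\begin{prop}\label{normal}
There is a smooth $\OO_\fb$-equivariant map $\Omega$ with values in $\cW$, defined for small $|u|$, with the following properties.
\begin{enumerate}
\item[(a)] If $w=w(\psi)$, then $\Omega(u)=w(\phi)$ for a frame $\phi$. Put $A(u)=\phi\phi^t$. For small $r$, the normalizations of the metrics $A(u)$ with $|u|<r$ form an open set $V_r\subset\M_T$. Taking $\psi=C^{1/2}$ gives coordinates $(z,\eta,\zeta,C)$ on $V_r$.
\item[(b)] There are $\OO_\fb$-invariant positive-definite quadratic forms $q_1,q_2$ such that, for $w=w(\psi)$,
$$f(A(u))=\bar S(z)-\lambda-q_1(\eta)-q_2(\zeta)+f_\fb(w)+\cR(u).$$
The function $\cR$ is smooth for all small $u$, even in $(\zeta,w)$, and $O(|u|\rho^2)$.
\item[(c)] A sequence $A_i\in\M_T$ satisfies $A_i\to p$ and $S(A_i)\to\lambda$ if and only if it eventually lies in every $V_r$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write endomorphisms of $\fm=\ff\oplus\fb$ in blocks. Call the linear space of symmetric equivariant $A$ with $A_{\ff\fb}\in\cL$ the \emph{slice}. It contains $p$ and $I$. By equivariance, the equations defining $\cL$ need only be imposed for $X$ in a complement $\fz'$ of $\{Y\in\fb^H\mid[Y,\ff]=0\}$ in $\fb^H$. Note that $\fz'$ is also a complement in $\fz$ of the stabilizer of $\fk$. If $0\ne Y\in\fz'$ and $a=\ad_{Y|\ff}$, then
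$$\tr\big([\ad_Y,p]_{\ff\fb}\,a\big)=\tr(p\,a^ta)>0 .$$
By the inverse function theorem, every $A$ near $p$ is uniquely of the form $\Ad_{\exp Y}\cdot A'$, with $Y\in\fz'$ small and $A'$ in the slice near $p$. Similarly, each $z\in\Sigma$ near $p$ is uniquely $\Ad_{\exp Y}\cdot A_F$, with $A_F$ the inverse of a metric on $K/H$.

Given $u$ with $w=(\psi,\nu)$, put $\xi=L^*\psi+\zeta$ and
$$\tilde A=\begin{pmatrix}A_F+\xi(I+\eta)^{-1}\xi^t&\xi\\ \xi^t&I+\eta\end{pmatrix},\qquad
\phi=\Ad_{\exp Y}\begin{pmatrix}I&0\\0&\psi\end{pmatrix}\tilde A^{1/2}.$$
Let $\mu$ be the skew-symmetric product equal to $[\cdot,\cdot]_\fm$ on $\ff\times\fm$ and to $[\psi\,\cdot,\psi\,\cdot]_\ff+\nu$ on $\fb\times\fb$. Define
$$\Omega(u)=\big(\phi,\ \tilde A^{-1/2}\mu(\tilde A^{1/2}\cdot,\tilde A^{1/2}\cdot)\big).$$
This map is smooth and equivariant. Since $\psi$ commutes with $\ad_\ff$, it equals $w(\phi)$ when $w=w(\psi)$.

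Conversely, let $A'>0$ lie in the slice. We recover $C$ as the $K$-average of $A'_{\fb\fb}$. Then $\eta$ and $\xi$ are determined by $A'_{\fb\fb}=\psi(I+\eta)\psi^t$ and $A'_{\ff\fb}=\xi\psi^t$, and $A_F$ is the Schur complement of $A'_{\fb\fb}$. The condition $\tr zT=1$ fixes the scale. This proves (a).

For later use, put $L=A'_{\ff\fb}(A'_{\fb\fb})^{-1}$. Then
\begin{equation}\label{hor}
A'=A_F+A^{\mathrm{hor}},\qquad A^{\mathrm{hor}}=(I+L)A'_{\fb\fb}(I+L)^t .
\end{equation}
Replacing $(\zeta,\psi)$ by $(s\zeta,s\psi)$ fixes $A_F$ and $L$ and multiplies $A^{\mathrm{hor}}$ by $s^2$.

(b) The function $\mathcal F=f\circ\Omega$ is smooth and $\OO_\fb$-invariant, hence even in $(\zeta,w)$. For $(\zeta,w)=0$, the definition of $f$ gives
$$\mathcal F=\bar S(z)-\lambda-\sum_a\big|\sym\big((I+\eta)^{-1/2}\ad_{U_a|\fb}(I+\eta)^{1/2}\big)\big|^2 ,$$
where $U_a=A_F^{1/2}e_a$ runs over an orthonormal basis of $\ff$. At $z=p$ the quadratic part of the sum is $q_1(\eta)=\frac14\sum|[\ad_{U_a},\eta]|^2$. If it vanishes, $\eta$ is $K$-equivariant and hence zero.

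Now let $z=p$, $\eta=0$ and $w=w(\psi)$. Then $G/H\to G/K$ is a Riemannian submersion with fiber metric $g_F$ and base metric $C^{-1}$. Its horizontal space is the graph of $L=L^*+\zeta\psi^{-1}\in\cL$. The shape operator of the fiber in the direction $X+LX$ is $\pm\sym M_{L,X}$, so the fibers are minimal. Let $(e_\alpha)$ be a $Q$-orthonormal basis of $\fb$. By O'Neill's formula~\cite[9.37]{Be},
$$\mathcal F=S_\fb(C)-\lambda\sum_\alpha\mathcal Q_L(\psi e_\alpha)-|\mathcal A|^2,$$
where $\mathcal A$ is the integrability tensor. Under $(\zeta,\psi)\mapsto(s\zeta,s\psi)$, the last term has degree four and the others have degree two.

For $L'\in\cL$, write $\mathcal Q_{L^*+L'}(X)=\mathcal Q_{L^*}(X)+2\mathcal B_{L'}(X,X)+\mathcal Q^0_{L'}(X)$, where
\begin{align*}
\mathcal B_{L'}(X,X')&=T(X+L^*X,L'X')+\lambda^{-1}\langle\sym M_{L^*,X},\sym M_{L',X'}\rangle,\\
\mathcal Q^0_{L'}(X)&=T(L'X,L'X)+\lambda^{-1}|\sym M_{L',X}|^2 .
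\end{align*}
We have $M_{L',\chi X}=M_{L'\chi,X}$ for every $K$-equivariant $\chi$. Therefore
$$\sum_\alpha\mathcal B_{L'}(\psi e_\alpha,\psi e_\alpha)=\sum_\alpha\mathcal B_{L'C}(e_\alpha,e_\alpha)=0$$
by the minimality of $L^*$. Taking $L'=\zeta\psi^{-1}$, we obtain
$$\lambda\sum_\alpha\mathcal Q_L(\psi e_\alpha)=\lambda\tr CT^p+q_2(\zeta),\qquad q_2(\zeta)=\lambda\sum_\alpha\mathcal Q^0_\zeta(e_\alpha).$$
So the quadratic part of $\mathcal F(p,0,\zeta,w)$ equals $f_\fb(w)-q_2(\zeta)$ for $w=w(\psi)$. Let $\cR$ be $\mathcal F$ minus this quadratic part and minus $\bar S(z)-\lambda-q_1(\eta)$. It is even in $(\zeta,w)$, vanishes to first order along $\rho=0$, and has zero Hessian at $(p,0,0,0)$. Hence $\cR=O(|u|\rho^2)$.

(c) If $|u|\to0$, then $A(u)\to p$ and $f(A(u))\to0$. For the converse, we may conjugate $A_i$ by elements of $Z$ tending to the identity and renormalize, so that $A_i$ lies in the slice. By the formulas in (a), $\rho$ is a continuous function on the intersection of $\M_T$ with the slice. Since $p$ is critical, (b) and~\eqref{coercive} give, for small $|u|$,
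$$f(A(u))\le c|z-p|^2+c\tr C-c'\rho^2 .$$
Let $r$ be small. Suppose that $A\in\M_T$ lies in the slice, $|A-p|\le r^3$ and $\rho(A)=r$. Then $|z-p|=O(r^2)$ and $\tr C=O(r^3)$, so $S(A)\le\lambda-c'r^2/4$.

For large $i$ and $0\le\tau\le r^4$, the metric $\Ch_\tau A_i$ lies in the slice, within distance $r^3$ of $p$. By~\eqref{cheeger} its scalar curvature is at least $\lambda-O(r^4)$. Hence $\rho(\Ch_\tau A_i)\ne r$. For $\tau=r^4$ we have $\rho(\Ch_\tau A_i)\to\rho(\Ch_\tau p)=O(r^2)$, because $\Ch_\tau p$ has $\eta=0$, $\xi=0$ and $C=O(\tau)I$. By continuity in $\tau$, we get $\rho(A_i)<r$ for large $i$. Thus $\rho(A_i)\to0$, and then $z\to p$.
\end{proof}

\section{Palais--Smale sequences}\label{sec_PS}

Passing from $G/H$ to the base produces a perturbation of $f_\fb$ that depends on additional variables. We therefore prove a statement that is stable under this step.

\begin{lem}\label{chains}
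Let $\lambda>0$, and let $E$ be a Euclidean space with an orthogonal action of $\OO$. Let $\Phi_i$ be smooth $\OO$-invariant functions on balls exhausting $E\times\cW$ that converge in $C^\infty_{\mathrm{loc}}$ to a function $\Phi$ with
$$\Phi(x,w(\phi))=-|x|^2+f(w(\phi)).$$
Suppose that $(x_i,\phi_i)$ is a critical point of $\Phi_i(x,w(\phi))$, with $x_i\to0$ and $|w(\phi_i)|=1$. Then a subsequence of the normalizations of $\phi_i\phi_i^t$ converges to the first term of a chain all of whose levels equal $\lambda$.
\end{lem}

\begin{proof}
We use induction on $\dim G/H$. By~\eqref{speed}, $\sigma_\lambda(\phi_i\phi_i^t)\to0$. By Lemma~\ref{PS}, we may assume that the normalizations converge to a critical point $p$ of level $\lambda$. If $p\in\M_T$, we are done.

Otherwise we apply Proposition~\ref{normal}(c). After acting on $(x_i,\phi_i)$ by $\OO$ and passing to a subsequence,
$$w(\phi_i)=k_i\Omega(z_i,\eta_i,\zeta_i,w_i),\qquad w_i=w(\psi_i),$$
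with $k_i\to k>0$, $z_i\to p$ and $(\eta_i,\zeta_i,w_i)\to0$. Let $y=(x,\eta,\zeta)$, with the norm $|y|^2=|x|^2+q_1(\eta)+q_2(\zeta)$, and put
$$\Psi_i(y,w)=k_i^{-2}\,\Phi_i\big(k_ix,\,k_i\Omega(z_i,\eta,\zeta,w)\big).$$
These functions are $\OO_\fb$-invariant and converge smoothly near the origin to a function $\Psi$. By Proposition~\ref{normal}(b),
\begin{equation}\label{jet}
\Psi(y,w)=-|y|^2+f_\fb(w)+O(|y|^3+|w|^3)
\end{equation}
for $w=w(\psi)$, and by continuity for $w=0$. With $y_i=(x_i/k_i,\eta_i,\zeta_i)$, the point $(y_i,\psi_i)$ is critical for $\Psi_i(y,w(\psi))$.

For large $i$, the function $\Psi_i(\cdot,0)$ has a unique critical point $y_i^*$ near $0$, and $y_i^*\to0$. By uniqueness it is fixed by $\OO_\fb$. Since $-I\in\OO_\fb$ reverses $w$, the point $(y_i^*,0)$ is critical for $\Psi_i$. Put $s_i=|w_i|$. The $\OO_\fb$-invariant functions
$$\Phi_i'(y,w)=s_i^{-2}\big(\Psi_i(y_i^*+s_iy,s_iw)-\Psi_i(y_i^*,0)\big)$$
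converge in $C^\infty_{\mathrm{loc}}$ to the quadratic part of $\Psi$. By~\eqref{jet}, this is $-|y|^2+f_\fb(w)$ for $w=w(\psi)$. In particular, the mixed second derivative $\partial_w\partial_y\Psi(0)$ annihilates $w_i$. Subtracting $\partial_y\Psi_i(y_i^*,0)=0$ from $\partial_y\Psi_i(y_i,w_i)=0$ now gives $|y_i-y_i^*|=o(s_i)$.

So $\Phi_i'$ and the points $((y_i-y_i^*)/s_i,\psi_i/s_i)$ satisfy the hypotheses of the lemma for $(G/K,T^p)$. The induction hypothesis supplies the rest of the chain.
\end{proof}

Call $T$ \emph{regular} if all critical points are non-degenerate and, for each critical point at infinity $p$, the tensor $T^p$ is regular and the level of $p$ is not a critical level for $(G/K,T^p)$. This definition is recursive in the dimension. A discrete semi-algebraic set is finite, so a regular $T$ has finitely many chains. Consecutive levels in each of them are distinct.

\begin{lem}\label{generic}
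Almost every $T$ is regular.
\end{lem}

\begin{proof}
Regard a stratum as a manifold of rays, independent of $T$, with the function $\bar S(A)/\tr AT$. Let $\mathcal I$ be the set of pairs $(p,T)$ with $p$ critical on this stratum. Varying $T$ in a direction $T'$ with $\tr pT'=0$ changes the differential at $p$ by $-\lambda\tr(\,\cdot\,T')$, and these covectors span the cotangent space. So $\mathcal I$ is a manifold of the same dimension as the space of tensors. As in~\cite{PZ24}, Sard's theorem for the projection $(p,T)\mapsto T$ gives non-degeneracy for almost every $T$. This projection maps null sets to null sets. In particular, the tensors having $1$ as a critical level form a null set, because $\lambda=1$ defines a hypersurface in $\mathcal I$.

Now consider a stratum at infinity. Locally on $\mathcal I$ we can conjugate $\fk$ to a fixed subalgebra. Adding to $T$ a small $K$-invariant form supported on $\fb$ keeps $p$ critical, does not change $\lambda$ or $L^*$, and adds the same form to $T^p$. Thus $(p,T)\mapsto\lambda T^p$ is a submersion. By induction, the tensors on $G/K$ that are not regular, or have $1$ as a critical level, form a null set. Its pre-image in $\mathcal I$ is null, and hence so is the corresponding set of tensors $T$.
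\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose $\Ric(g_i)\to\lambda T$. Then $\lambda>0$ by~\eqref{cheeger}. Apply Lemma~\ref{chains} with $E=0$ and with $\Phi_i$ the quadratic form obtained from $f$ by replacing $\lambda T$ with $\Ric(g_i)$. This gives the chain.

Conversely, let $p$ begin a chain with all levels equal to $\lambda$. By induction on its length, there are metrics $C$ on $G/K$ with $|\Ric_\fb(C)-\lambda T^p|$ arbitrarily small. Fix such a $C$, and let $w_t=w(\sqrt t\,C^{1/2})$ with $t\to0$. By Proposition~\ref{normal}(b) and the implicit function theorem, there is $\eta_t=O(t)$ such that $\partial_\eta(f\circ\Omega)=0$ at $u_t=(p,\eta_t,0,w_t)$. At $u_t$, the function $f\circ\Omega$ and the differentials of $\bar S(z)$ and $q_2$ are $O(t)$, and so is $d\cR$.

Consider a variation $\dot A$ of $A(u_t)$ with $|\dot A|=1$. The formulas in the proof of Proposition~\ref{normal}(a) show that the scale and $z$ vary at a bounded rate, and that $|\dot\zeta|+|\dot w|=O(t^{-1/2})$. They also show that, for small $t$, the variation $\dot C$ of the base metric is bounded by a constant $c$ independent of $C$. Hence $df(\dot A)=df_\fb(\dot C)+O(\sqrt t)$, and
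$$\limsup_{t\to0}|\Ric(A(u_t))-\lambda T|\le c\,|\Ric_\fb(C)-\lambda T^p| .$$
Since $A(u_t)\to p$, a diagonal argument gives the required sequence. The last assertion of the theorem follows from Lemma~\ref{generic}.
\end{proof}

\section{Morse inequalities}\label{sec_Morse}

\begin{thm}\label{local}
Let $\lambda>0$. Suppose that each critical point $p$ of level $\lambda$ is non-degenerate and that, if $p$ is at infinity, $\lambda$ is not a critical level for $(G/K,T^p)$. Then, for small $\e>0$,
$$H_k(X_{\lambda-\e},X_{\lambda+\e})\cong\bigoplus_pH_{k-\ind p}\big(\M_{T^p}(G/K),X_\lambda(G/K,T^p)\big).$$
The sum is over the critical points of level $\lambda$. For $K=G$, the pair on the right is a point relative to the empty set.
\end{thm}

\begin{proof}
\emph{Step 1: localization.} Put $\sigma(A)=\sigma_{S(A)}(A)$ and $Y=-S(A)\delta(A)$. Consider the vector field
$$v=(1+\sigma^2)^{-1/2}\big(A(\Ric-ST)A+[\ad_Y,A]\big)$$
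and its projection $v-\tr(vT)A$ to $\M_T$. Along its flow the logarithms of the eigenvalues of $A$ change at a bounded rate. So the flow is complete and has bounded Euclidean speed. It increases $S$ at the rate $\sigma^2(1+\sigma^2)^{-1/2}$.

By Lemma~\ref{PS}, if $[a,b]\subset(0,\infty)$ contains no critical level, the flow moves $X_a$ into $X_b$ in finite time. Then $X_b\subset X_a$ is a homotopy equivalence. Choose $\e$ so that $[\lambda-\e,\lambda+\e]\subset(0,\infty)$ contains no critical level other than $\lambda$. Taking a direct limit, we see that the group to be computed is $\mathcal H=H_*(X_{\lambda-\e},X_\lambda)$.

For $p\in\M_T$, let $V_r(p)$ be a ball in a Morse chart. For small $r$, the sets $V_r(p)$ are disjoint and lie in $X_{\lambda-\e}$. Put $W_r=X_\lambda\cup\bigcup_pV_r(p)$. By excision,
$$\mathcal H_r:=H_*(W_r,X_\lambda)=\bigoplus_pH_*\big(V_r(p),V_r(p)\cap X_\lambda\big).$$
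Fix $r$, and let $U_s$ be the Euclidean $s$-neighborhood of the set of critical points of level $\lambda$. By Proposition~\ref{normal}(c), there are $s,\e'>0$ with $U_{2s}\cap X_{\lambda-\e'}\subset W_r$. By Lemma~\ref{PS}, a trajectory that passes from $U_s$ to the complement of $U_{2s}$ within $\{|S-\lambda|\le\e\}$ gains a definite amount of scalar curvature. We take $\e'$ smaller than this amount.

Then every trajectory starting in $W'=X_\lambda\cup(U_s\cap X_{\lambda-\e'})$ stays in $W_r$. Moreover, $\sigma$ is bounded away from zero on $X_{\lambda-\e}\setminus W'$. So the flow moves $X_{\lambda-\e}$ into $W_r$ in finite time, and $\mathcal H_r\to\mathcal H$ is onto. For $r'\ll r$ we have $W_{r'}\subset W'$. Applying the flow to a bounding chain shows that a class in $\mathcal H_{r'}$ that vanishes in $\mathcal H$ already vanishes in $\mathcal H_r$. Since $\mathcal H_{r'}\to\mathcal H$ is onto as well,
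$$\mathcal H\cong\im(\mathcal H_{r'}\to\mathcal H_r)\qquad\text{for }r'\ll r.$$
We compute this image for each $p$ separately. For $p\in\M_T$ the Morse lemma gives the answer, so let $p$ be at infinity.

\emph{Step 2: removing the remainder.} Choose Morse coordinates on $\Sigma$ and put $x=(z,\eta,\zeta)$. Then $f=f_0+\cR$, where
$$f_0=q(x)+f_\fb(w)$$
and $q$ is a non-degenerate quadratic form with $\ind p$ positive eigenvalues. The function $f_0$ is defined on the space $\mathcal V$ of all pairs $(x,C)$. It has degree two under the dilations $(x,C)\mapsto(sx,s^2C)$. Hence the groups $H_*(V_r,V_r\cap\{f_0>0\})$ are all isomorphic, by inclusion, to $\mathcal H^0=H_*(\mathcal V,\{f_0>0\})$.

Since $\lambda$ is not a critical level on the base, Lemma~\ref{PS} gives $\sigma_{\lambda,\fb}(C)\ge c|w|^2$. Define a flow by
$$\dot x=\nabla q(x),\qquad\dot\psi=\tfrac12\psi\theta+\ad_Y\psi,$$
where $(\theta,Y)$ is the unit vector in the direction of
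$$\big(\psi^t(\Ric_\fb-\lambda T^p)\psi,\ -\lambda\delta_\fb(C)\big).$$
This flow is complete and $\OO_\fb$-equivariant, so it descends to $\mathcal V$. By~\eqref{speed} we have $|\dot u|\le c|u|$. Furthermore,
$$\dot f_0=|\nabla q|^2+\sigma_{\lambda,\fb}\ge c'|u|^2,\qquad \cR=O(|u|^3),\qquad\dot\cR=O(|u|^3).$$
So, for small $|u|$, both $f$ and $f_0$ increase at a rate at least $c'|u|^2/2$. There is thus a constant $\Lambda$ such that, for small $r$, the time-one map sends $V_r$ into $V_{\Lambda r}$ and takes each of the sets $\{f>0\}$, $\{f_0>0\}$ in $V_r$ into the other. The time-two map is homotopic to the inclusion as a map of pairs, for $f$ as well as for $f_0$.

Consequently, for $r'\ll r$, the $p$-component of $\mathcal H_{r'}\to\mathcal H_r$ factors through $\mathcal H^0$. The first factor has a right inverse and the second has a left inverse. The image is therefore isomorphic to $\mathcal H^0$.

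\emph{Step 3: the model.} Write $q=|x_+|^2-|x_-|^2$ and retract onto $x_-=0$. The set $\{|x_+|^2+f_\fb>0\}$ is contained in $\{x_+\ne0\}\cup\{f_\fb>0\}$. Enlarging $x_+$ by a constant factor preserves both sets and pushes any compact subset of the second into the first. So the inclusion is an isomorphism in homology. The K\"unneth formula gives
$$\mathcal H^0\cong H_*(\R^{\ind p},\R^{\ind p}\setminus0)\otimes H_*(\{C>0\},\{f_\fb>0\}),$$
and normalizing $C$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $T$ be regular and $b>0$ a non-critical level. We claim that the sum of $t^{\text{co-index}}$ over the descending chains with first level below $b$ exceeds the Poincar\'e polynomial of $(\M_T,X_b)$ by $(1+t)P(t)$, where $P$ has non-negative coefficients.

Choose $a\in(0,\min(b,\gamma))$ below all critical levels. Since $X_a$ is contractible, we may replace $\M_T$ by $X_a$. The exact sequences of triples give a relation of the required form between $(X_a,X_b)$ and the pairs $(X_{\lambda-\e},X_{\lambda+\e})$ at the critical levels $\lambda<b$. Theorem~\ref{local} expresses the homology of these pairs through the pairs $(\M_{T^p},X_\lambda)$ on the bases, and the claim holds for those by induction on the dimension. This proves the claim. For large $b$ the set $X_b$ is empty, and the theorem follows from Lemma~\ref{generic}.
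\end{proof}

\section{The graph theorem}\label{sec_graph}

In this section $T$ is arbitrary. For a family $\cN$ as in the introduction, let $N$ be the compact semi-algebraic set of all $A\in\bar\M_T$ whose image lies in a member of $\cN$. A critical point at infinity lies in $N$ if and only if its subalgebra belongs to $\cN$.

\begin{thm}\label{nerve}
Let $0<a\le\gamma$ and $a<b$. Suppose that each critical point at infinity with level in $[a,b)$ is attracting if it lies in $N$ and repelling otherwise. If
$$D=\bar X_b\cup(N\cap\bar X_a)$$
is not contractible, there is a solution with level in $[a,b)$. If $\tilde H_{k-1}(D)\ne0$, there is such a solution with $\text{co-index}\le k\le\text{co-index}+\text{nullity}$.
\end{thm}

The empty set counts as non-contractible, with $\tilde H_{-1}\ne0$.

\begin{proof}
Like the nerve in~\cite{Gr,BK}, the set $D$ is compact and semi-algebraic. So it is a retract of a neighborhood $\mathcal U$ in $\bar\M_T$. Choose $0<a'<a<b'<b$ such that $[a',a)$ and $[b',b)$ contain no critical levels and
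$$D'=\bar X_{b'}\cup(N\cap\bar X_{a'})\subset\mathcal U .$$

\emph{Step 1: a modified functional.} Let $\Pi_\fk$ be the orthogonal projection onto $\fk^\perp$, let $\fk_j$ represent the $Z$-orbits in $\cN$, and let $s=\dim Z+1$. Put
$$d(A)=\min_{\fk\in\cN}\tr A\Pi_\fk,\qquad h(A)=\sum_j\int_Z\big(\tr A\Pi_{\Ad_n\fk_j}\big)^{-s}\,dn .$$
The function $d$ vanishes exactly on $N$. The traces are uniformly Lipschitz in $n$, so $cd^{-1}\le h\le c'd^{-s}$. The function $h$ is smooth for $A>0$ and $Z$-invariant. The derivative of $\log h$ in a direction $v$ is $-\tr vR$, where
$$R\ge0,\qquad \tr AR=s,\qquad |R|\le c/d .$$
If $\cN$ is empty, we put $d=h=1$, $R=0$ and $s=0$.

On $\mathcal O=\{A\in\M_T\mid a'<S<b'\}$, define
$$F=\varphi(S)+\e\log h,\qquad\varphi(S)=\log\frac{S-a'}{b'-S},$$
and put $F=\infty$ where $S\ge b'$. With $\e'=\e/\varphi'(S)=O(\e)$, we have
$$dF\big(v-\tr(vT)A\big)=\varphi'(S)\tr v\mathcal E,\qquad\mathcal E=\Ric-(S-s\e')T-\e'R .$$
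Call $v$ \emph{admissible} if
$$v=A^{1/2}\theta A^{1/2}+[\ad_Y,A]+\tau I,$$
where $\theta$ is symmetric and equivariant with operator norm at most one, $Y\in\fz$ has $|Y|\le1$, and $0\le\tau\le1$. This is a convex condition. Admissible vector fields project to forward complete vector fields on $\M_T$.

\emph{Step 2: compactness.} We claim that there are $\kappa>0$ and a compact set $\Gamma\subset\mathcal O$ with the following property. If $\e<\kappa$ and $A\in\mathcal O\setminus\Gamma$, some admissible $v$ has $\tr v\mathcal E\ge\kappa\,d(A)$; and if in addition $S(A)<a'+\kappa$, some admissible $v$ has $\tr v\mathcal E\ge\kappa$.

If not, there are $\e_i\to0$ and metrics $A_i$ leaving every compact subset of $\mathcal O$ such that the maximum $m_i$ of $\tr v\mathcal E$ tends to zero, and either $m_i=o(d(A_i))$ or $S(A_i)\to a'$. We may assume that $A_i\to p$ and $S(A_i)\to\lambda\in[a',b']$. We have $|R|_g\le s$, and both $\Ric$ and $R$ are orthogonal to $[\ad_Y,A]$. So $\sigma_\lambda(A_i)\to0$, and $p$ is a critical point of level $\lambda$ by Lemma~\ref{PS}. As $a'$ and $b'$ are not critical levels, $\lambda\in[a,b')$. Hence $p$ is at infinity and $m_i=o(d(A_i))$.

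Suppose $p\notin N$. Then $R$ stays bounded. By Lemma~\ref{concave},
$$\tr\Ric(A_i)\ge\tau^{-1}\big(S(A_i+\tau I)-S(A_i)\big).$$
Let $i\to\infty$ and then $\tau\to0$. By~\eqref{firstorder},
$$\liminf\tr\mathcal E\ge S(Q_{|G/K})-\lambda\tr T_{|\fb},$$
which is positive since $p$ is repelling. As $v=I$ is admissible, this contradicts $m_i\to0$.

Suppose $p\in N$. By Proposition~\ref{normal}(c), $A_i$ is the normalization of $A(u_i)$ with $|u_i|\to0$. Since $p$ is attracting, $f_\fb(C)\le-(\lambda-\beta_p)\tr CT^p$. Together with~\eqref{coercive} this gives
\begin{equation}\label{attract}
f_\fb(w)\le-c|w|^2 .
\end{equation}
Let $v$ be the part of $-A_i$ that corresponds to $-A^{\mathrm{hor}}$ in~\eqref{hor}. Then $-A_i\le v\le0$, so $v$ is admissible and $\tr vR\le0$. Up to a factor tending to one, $v$ is $-\frac12$ times the generator of the scaling of $(\zeta,\psi)$. Because $\cR$ is even in $(\zeta,w)$, its derivative in this direction is $O(|u|(|\zeta|^2+|w|^2))$. Also $\tr vT=O(|\zeta|^2+|w|^2)$. Therefore
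$$\tr v\mathcal E\ge q_2(\zeta)-f_\fb(w)-o(|\zeta|^2+|w|^2)\ge c'|w|^2 .$$
Finally, $d(A_i)\le c\tr C\le c|w|^2$, since $\cN$ contains all $Z$-conjugates of $\fk$. This contradicts $m_i=o(d(A_i))$ and proves the claim.

\emph{Step 3: topology.} Fix $\e<\kappa$ and put $Y_l=\{A\in X_{a'}\mid F\ge l\}$. On a set $\{F\le l'\}$, either $S<a'+\kappa$ or $d$ is bounded away from zero. By Step~2 and a partition of unity, there is an admissible vector field on $\{F\le l'\}\setminus\Gamma$ along which $F$ increases at a definite rate. So Morse theory applies to $F$ between any two finite levels, and all critical points of $F$ lie in $\Gamma$.

If $F(A_i)\to\infty$, then all limit points of $(A_i)$ lie in $D'$. Hence $Y_{l'}\subset\mathcal U$ for large $l'$. By~\eqref{cheeger}, for small $\tau>0$ the map $\Ch_\tau$ sends $D$ into $Y_{l'}$, and it is homotopic in $\mathcal U$ to the inclusion. Thus $D$ is a homotopy retract of $Y_{l'}$. On the other hand, $X_{a'}$ is contractible and is the union of the interiors of the sets $Y_l$. So, for $l$ sufficiently negative, $Y_l$ is non-empty and $\Ch_\tau\colon D\to Y_l$ is null-homotopic.

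If $F$ has no critical points, $Y_{l'}$ is a deformation retract of $Y_l$, and $D$ is contractible. If $\tilde H_{k-1}(D)\ne0$, then $H_k(Y_l,Y_{l'})\ne0$. In this case every Morse function obtained from $F$ by a sufficiently $C^2$-small perturbation supported near $\Gamma$ has a critical point of co-index $k$ in $\Gamma$.

Now let $\e$ and the perturbation tend to zero. The critical points subconverge in $\Gamma$ to a critical point of $\varphi(S)$, that is, to a solution with level in $[a,b)$. The Hessians converge as well, which gives the bounds on the co-index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $b>\sup S$, so that $D=N\cap\bar X_a$. For an $\Ad_H$-invariant subalgebra $\fl\supset\fh$, let $D_\fl$ be the set of points of $\bar X_a$ with image in $\fl$, and let $\fl^\circ=\fh+[\fl,\fl]$. If $\fl^\circ=\fh$, then $D_\fl$ is empty. Otherwise $\fl^\circ$ is perfect, and by~\eqref{cheeger} the set $D_\fl$ is non-empty and star-shaped for small $a$. We have
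$$D=\bigcup_{\fk\in\cN}D_\fk,\qquad D_\fk\cap D_\fl=D_{\fk\cap\fl}.$$

(a) Choose $a$ so small that all $D_\fk$ with $\fk\in\cN$ are non-empty. If $D_\fk$ meets $D_\fl$, then $(\fk\cap\fl)^\circ$ lies in $\cN$ and joins $\fk$ to $\fl$ in the graph. So the components of the graph divide $D$ into disjoint non-empty compact sets. Hence $\tilde H_0(D)\ne0$, and Theorem~\ref{nerve} applies.

(b) For small $a$, the finitely many sets $D_\fk$ and their intersections are empty or contractible. Cover the complex of flags by the subcomplexes of flags contained in $\fk$, for $\fk\in\cN$. The intersection of the subcomplexes for $\fk_1,\dots,\fk_j$ is a cone with vertex $(\fk_1\cap\dots\cap\fk_j)^\circ$, or is empty if this algebra is $\fh$. The two covers have the same nerve. By the nerve theorem, $D$ is homotopy equivalent to the complex of flags, and Theorem~\ref{nerve} applies.
\end{proof}

\begin{cor}\label{pass}
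Let $p$ be an attracting critical point at infinity of level $b$ that is a strict local maximum on its stratum. Suppose that $\bar S\ge b$ at some other point of $\bar\M_T$, and that all critical points at infinity of level less than $b$ are repelling. Then there is a solution of co-index $0$ or $1$ with level less than $b$.
\end{cor}

\begin{proof}
By Proposition~\ref{normal}(b) and~\eqref{attract}, we have $f\le\bar S(z)-b-c\rho^2$ on $V_r$ for small $r$. Let $A\in\bar X_b$ be close to $p$. By upper semi-continuity and Proposition~\ref{normal}(c), $\Ch_\tau A\in V_{r/2}$ for small $\tau>0$. Since $S(\Ch_\tau A)\to\bar S(A)\ge b$ as $\tau\to0$, the coordinates satisfy $|u|\to0$. Hence $A=p$. So $p$ is isolated in $\bar X_b$, and $\bar X_b$ is disconnected. Apply Theorem~\ref{nerve} with $\cN=\emptyset$ and $a$ small.
\end{proof}

For inequivalent summands, this contains Theorems~B and~C of~\cite{PZ24}. In the first of these, the only possible critical point at infinity below the level of $p$ is repelling. In the second there is none.

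\section{Examples}\label{sec_ex}

\subsection{Generalized Wallach spaces}
Here $G$ is semisimple, $Q=-B$, and $\fm$ is the sum of three inequivalent irreducible modules $\fm_i$ of dimension $d_i$ with $[\fm_i,\fm_i]\subset\fh$. The only non-zero structure constant is $[123]$. Put $a_i=[123]/d_i$, and let $T_i$ and $x_i$ be the eigenvalues of $T$ and $g$ on $\fm_i$. For $\fk_i=\fh\oplus\fm_i$ we have, as in~\cite{PZ24},
$$\alpha_i=\frac{1-2a_i}{2T_i},\qquad\beta_i=\frac{d_j+d_k}{2(d_jT_j+d_kT_k)},$$
where $\{i,j,k\}=\{1,2,3\}$. The eigenvalues of the Ricci tensor are
$$\frac12-a_i\,\frac{x_j^2+x_k^2-x_i^2}{2x_jx_k}.$$

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\cN=\{\fk_i\mid\beta_i<\alpha_i\}$. Each $\fk_i$ with $\alpha_i>0$ carries one critical point at infinity, which is attracting if $\fk_i\in\cN$ and repelling otherwise. Since $\beta_i>\min(\alpha_j,\alpha_k)$, the family $\cN$ has at most two elements. If it has none or two, Theorem~\ref{C} gives a solution.

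Put $c_i=(\frac12-\lambda T_i)/a_i$. Let $M(\lambda)$ be the symmetric $3\times3$ matrix with $M_{ii}=1$ and $M_{jk}=-c_i$. The equation $\Ric(g)=\lambda T$ is the law of cosines for $x_i$ and $c_i$, and is equivalent to $M(\lambda)x=0$. The constant matrix $\dot M=dM/d\lambda$ has zero diagonal and positive entries elsewhere. If $M(\lambda)x=M(\lambda')x'=0$ for positive vectors $x,x'$, then $(\lambda-\lambda')x^t\dot Mx'=0$. So $\lambda=\lambda'$.

Suppose that $M(\lambda)$ has rank one and a positive null vector. Then, up to order, $(c_1,c_2,c_3)=(-1,1,1)$. This gives $\alpha_2=\lambda=\beta_2$, which is excluded. So the kernel is one-dimensional, and the solution is unique. Moreover, $\lambda$ is a simple root of $\det M$ because $x^t\dot Mx>0$. The solution therefore persists under small changes of $T$.

Finally, suppose that $\cN$ has one element and that a solution exists. After a small change we may assume that $T$ is regular. There are then exactly two descending chains, the solution and the chain through the member of $\cN$. This contradicts Theorem~\ref{B} at $t=-1$.
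\end{proof}

\subsection{Stiefel manifolds}
Let $G/H=SO(n+2)/SO(n)$ with $n\ge3$ and $Q=-B$. Then $\fm=\R\oplus(\R^n\otimes\R^2)$. Let $T_0$ be the eigenvalue of $T$ on $\R$, and let $T_1\le T_2$ be the other two. The perfect subalgebras other than $\fg$ form a circle of copies of $\mathfrak{so}(n+1)$. On it, $\bar S$ takes every value between $\frac{n-1}{2nT_2}$ and $\frac{n-1}{2nT_1}$. All these values are levels of divergent Palais--Smale sequences in the sense of~\cite{PZ24}, but only the endpoints are critical levels in our sense.

At the critical points $T(\ff,\fb)=0$ and the base is a sphere, so $\beta_p=\frac{n+1}{2(T_0+nT_j)}$ at the level $\frac{n-1}{2nT_i}$, where $\{i,j\}=\{1,2\}$. All of them are attracting if
$$(n-1)(T_0+nT_1)>n(n+1)T_2 .$$
Take for $\cN$ the whole circle, with $a$ small and $b$ large. Then $D$ is a circle. For almost every $T$ in this region, Theorem~\ref{nerve} gives a solution of co-index exactly $2$.

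\subsection{Solutions of large co-index}
Let $n$ be a product of $k\ge2$ distinct primes. Let $H\subset SU(n)$ be generated by the diagonal torus and a lift of the cyclic permutation. The isotropy summands are the inequivalent modules $\fm_j=\fm_{-j}$, for $0\ne j\in\mathbb Z_n$, where $\fm_j$ is the sum of the root planes with indices differing by $\pm j$. The intermediate subalgebras $\fk_\Lambda=\fh+\sum_{j\in\Lambda}\fm_j$ correspond to the proper non-trivial subgroups $\Lambda\subset\mathbb Z_n$, and all are perfect. Their complex of flags is the sphere $S^{k-2}$.

Let $T$ have the eigenvalue $m^{\operatorname{ord}j}$ on $\fm_j$, with $m$ large. Then $\gamma(K_\Lambda/H)\ge cm^{-|\Lambda|}$. An invariant metric on $G/K_\Lambda$ has the same eigenvalue on all $\fm_j$ with $j$ in one coset of $\Lambda$. A non-trivial coset contains a generator of the subgroup that it generates together with $\Lambda$, and this element has order at least $2|\Lambda|$. Hence $\beta^*_{\fk_\Lambda}\le c'm^{-2|\Lambda|}$.

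By~\eqref{check}, all critical points at infinity are attracting, for $T$ and for all nearby tensors. For almost all of these, Theorem~\ref{C} gives a solution of co-index $k-1$. It lifts to a solution of co-index at least $k-1$ on the flag manifold $SU(n)/\mathbb T^{n-1}$.

\end{document}
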